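\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cQ{\mathcal{Q}}
\def\ch{\operatorname{ch}}
\def\td{\operatorname{td}}
\def\Pic{\operatorname{Pic}}
\def\Ext{\operatorname{Ext}}
\def\Imag{\operatorname{Im}}
\def\tm{\widetilde{m}}
\def\tC{\widetilde{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
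\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Nodal curves, heights and Chern numbers]{Nodal curves on K3 surfaces, heights and\\ Chern numbers of Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{section}{-1}

\begin{abstract}
We extend the Yau--Zaslow formula from the Euler number of the Hilbert scheme $S^{[n]}$ of a K3 surface to all of its Chern numbers. In the basis of monomial symmetric functions, the Chern numbers with $\ell$ parts are the coefficients of a height polynomial on the Severi variety of $\ell$-nodal curves. We deduce, for all $n$ and $\ell$, that this polynomial is a sum of squares, and that the ordinary generating polynomial of these Chern numbers is positive on the positive orthant. This is a pointwise form of the expected positivity of the Chern numbers of $S^{[n]}$. The positivity of each coefficient remains open.
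\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(S,H)$ be a very general primitively polarized complex K3 surface, with $H^2=2n-2$ and $n\geq 2$. Yau and Zaslow \cite{YauZaslow} predicted that the number of rational curves in $|H|$ is the Euler number of the Hilbert scheme of points $S^{[n]}$. Beauville's proof \cite{Beauville} uses the compactified Jacobian $X\to |H|$, which is a deformation of $S^{[n]}$. A fiber has Euler number zero unless the curve is rational, and Euler number one if the curve is rational and nodal. By \cite{Chen02} all the rational curves are nodal. See \cite{FGS} for the contribution of other singularities. At the other end of the range of degrees, Sawon \cite{Sawon} related the class $c_2$ of a Lagrangian fibration to the degree of its discriminant.

\medskip

The purpose of this paper is to express \emph{every} Chern number of $S^{[n]}$ in terms of the singular curves in $|H|$, and to use the result to study the signs of these numbers. Only nodal curves contribute. Those of positive genus move in families, and a family contributes a canonical height instead of a cardinality.

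\subsection{The positivity problem}
The Chern numbers of Hilbert schemes of K3 surfaces and of generalized Kummer varieties were computed in low dimensions in \cite{EGL} and \cite{NW}, and were found to be positive. Oberdieck, Song and Voisin \cite{OSV} proved that
\begin{equation}\label{E:Milnor}
\int_{S^{[n]}}\ch_{2n}=(-1)^n\frac{(2n+2)!}{n!^4\,(2n-1)}.
\end{equation}
They asked whether all products of even Chern classes, and all products of the classes $(-1)^k\ch_{2k}$, have positive integrals on a hyperk\"ahler manifold. We refer to \cite{WZ} and the references there for recent work on the Chern characters of Hilbert schemes.

The two questions have a common strengthening. Write the Chern roots of $S^{[n]}$ as $\pm x_1,\dots,\pm x_n$ and set $y_i=-x_i^2$. Then $c_{2k}=e_k(y)$, and $(-1)^k\ch_{2k}$ is a positive multiple of $p_k(y)$. Hence both kinds of products are non-negative combinations of the augmented monomial symmetric functions
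$$\tm_{k_1,\dots,k_\ell}=\sum_{i_1,\dots,i_\ell\ \text{distinct}}y_{i_1}^{k_1}\cdots y_{i_\ell}^{k_\ell},\qquad k_1,\dots,k_\ell\geq 1 .$$
For $k_1+\dots+k_\ell=n$, let $\tm_{k_1,\dots,k_\ell}[S^{[n]}]$ be the corresponding Chern number. We collect these numbers in two homogeneous polynomials
\begin{align*}
M_\ell(t_1,\dots,t_\ell)&=\sum_{a}\tm_{a_1+1,\dots,a_\ell+1}[S^{[n]}]\;t_1^{a_1}\cdots t_\ell^{a_\ell},\\
Q_\ell(s_1,\dots,s_\ell)&=\sum_{a}\tm_{a_1+1,\dots,a_\ell+1}[S^{[n]}]\;\frac{s_1^{2a_1}}{(2a_1)!}\cdots \frac{s_\ell^{2a_\ell}}{(2a_\ell)!},
\end{align*}
where $a\in\N^\ell$ and $a_1+\dots+a_\ell=n-\ell$. Knowing $Q_1,\dots,Q_n$ is the same as knowing all the Chern numbers of $S^{[n]}$. The strengthened question is whether each $M_\ell$ has positive coefficients.

\subsection{Severi varieties and Betti forms}\label{sec:Betti}
Fix $1\leq \ell\leq n$ and set $g=n-\ell$. Let $U_\ell$ be the variety of curves $C\in|H|$ with exactly $\ell$ nodes and no other singularities, together with an ordering of the nodes and of the two branches at each node. It is smooth of pure dimension $g$. The normalization $\tC$ has genus $g$, and the $i$-th node gives an ordered pair of points $\mathsf p_i,\mathsf q_i\in\tC$. Thus the family of Jacobians of the curves $\tC$ has sections
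$$\sigma_i=[\mathsf p_i-\mathsf q_i],\qquad i=1,\dots,\ell.$$

Locally on $U_\ell$, write the Jacobian as $\C^g/(\Z^g+\tau\Z^g)$ and lift $\sigma_i$ to a holomorphic map $z_i$ with values in $\C^g$. For $s\in\R^\ell$ write
$$z=\sum_i s_iz_i=\alpha+\tau\beta,\qquad \alpha,\beta\in\R^g .$$
The \emph{Betti form} $\omega_s=\sum_m d\alpha_m\wedge d\beta_m$ does not depend on these choices. The vector of $1$-forms $\mu_s=d\alpha+\tau\, d\beta=dz-(d\tau)\beta$ has type $(1,0)$, and
\begin{equation}\label{E:Betti}
\omega_s=\tfrac{\sqrt{-1}}{2}\;{}^t\mu_s\wedge(\Imag\tau)^{-1}\,\overline{\mu}_s .
\end{equation}
In particular $\omega_s$ is a semi-positive $(1,1)$-form. See \cite{ACZ} for the Betti map $(\alpha,\beta)$, and \cite{Voisin} for its use with Lagrangian fibrations. When $g=1$ and $s\in\Z^\ell$, the integral of $\omega_s$ is the canonical height of $\sum s_i\sigma_i$, up to normalization \cite{CDMZ}.

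\subsection{Main results}

\begin{thmintro}[\S\ref{sec:heights}]\label{thmA}
For any $1\leq\ell\leq n$ and $s\in\R^\ell$ we have
$$Q_\ell(s)=\frac{1}{2^\ell\, g!}\int_{U_\ell}\omega_s^{\,g},\qquad g=n-\ell .$$
\end{thmintro}

For $\ell=n$ the left hand side is $n!$ times the Euler number, and the right hand side is $n!$ times the number of rational curves. This is the formula of Yau--Zaslow and Beauville. For $\ell<n$ we get the following inequalities.

\begin{thmintro}[\S\ref{sec:positivity}]\label{thmB}
Let $1\leq \ell\leq n$.
\begin{enumerate}[label=$\mathrm{(\alph*)}$,leftmargin=8mm]
\item The polynomial $Q_\ell$ is a sum of squares of real polynomials, and $Q_\ell(1,0,\dots,0)>0$.
\item We have $M_\ell(t)>0$ for every non-zero $t\in\R_{\geq 0}^\ell$.
\item Let $\rho$ be a non-zero positive measure on $\R$ with finite moments, and let
$$F(y)=1+\sum_{a\geq 0}\frac{y^{a+1}}{(2a)!}\int s^{2a}\,d\rho(s).$$
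Then $\int_{S^{[n]}}\prod_iF(y_i)>0$.
\end{enumerate}
\end{thmintro}

Theorem~\ref{thmB} gives the positivity of the values of $M_\ell$, not that of all its coefficients. We have not been able to prove the latter, and the positivity of an arbitrary product of Chern classes of $S^{[n]}$ is not settled here. Theorem~\ref{thmA} may also be read from right to left.

\begin{corintro}[\S\ref{sec:proofB}]\label{corC}
\hfill
\begin{enumerate}[label=$\mathrm{(\alph*)}$,leftmargin=8mm]
\item The form $\omega_1$ descends to the variety of one-nodal curves in $|H|$, and the integral of $\omega_1^{n-1}$ over this variety is $(2n+2)!/n!^3$.
\item For each $1\leq \ell<n$, the curves for which $\mathsf p_1-\mathsf q_1$ is torsion are dense, for the classical topology, in some component of $U_\ell$.
\end{enumerate}
\end{corintro}

The proof of Theorem~\ref{thmA} rests on a localization principle. Classes in $H^1(C,\Z)$ define circle actions on $X$ near the fiber over $C$. Over a family of curves whose dimension is smaller than their geometric genus, there are enough such actions to kill all characteristic numbers. This allows us to discard the curves which are not nodal, without any analysis of their singularities. The remaining computation uses the correspondences which normalize one node at a time.

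\medskip

In \S\ref{sec:jac} we describe these correspondences and the circle actions. The localization principle is proved in \S\ref{sec:loc}. In \S\ref{sec:corr} we compute the action of the correspondences on characteristic classes. Theorems~\ref{thmA} and~\ref{thmB} are proved in \S\ref{sec:heights} and \S\ref{sec:positivity}, and \S\ref{sec:conj} records what is left open. Appendix~\ref{sec:app} contains an analytic lemma.

\subsection{Notations}
All varieties are defined over $\C$, and may be reducible. Cohomology has rational coefficients. Sheaves and their morphisms are algebraic, except for constructible sheaves. Group actions may be only holomorphic.

\smallskip

\noindent\textit{Symmetric functions.} For a vector bundle $E$ we set
$$p_k(E)=\tfrac12(-1)^k(2k)!\,\ch_{2k}(E),\qquad k\geq 1 .$$
This extends to a ring homomorphism $f\mapsto f(E)$ from symmetric functions to cohomology. If $E$ has Chern roots $\pm x_i$, then $f(E)=f(-x_1^2,-x_2^2,\dots)$.

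\section{Compactified Jacobians of nodal curves}\label{sec:jac}

\subsection{The Lagrangian fibration}
Let $B=|H|\simeq\PP^n$ and let $q:\cC\to B$ be the universal curve. Since $\Pic(S)=\Z H$, each curve $C_b$ is integral. Let $\nu_b:\tC_b\to C_b$ be its normalization and $\gamma(b)$ the genus of $\tC_b$. The sets $\{\gamma\leq k\}$ are closed.

Let $\pi:X\to B$ be the moduli space of rank one torsion-free sheaves of Euler characteristic $0$ on the curves $C_b$. It is a smooth projective variety, deformation equivalent to $S^{[n]}$, see \cite{Yoshioka}. So it has the same Chern numbers as $S^{[n]}$. The sheaves with a non-zero section form the theta divisor, whose line bundle $\theta$ is relatively ample \cite{Soucaris}. We will use the following result.

\begin{theorem}[\cite{Chen02}, \cite{Chen19}]\label{T:Chen}
For a very general $(S,H)$ and $0\leq g\leq n$, the general member of each irreducible component of $\{\gamma=g\}$ is nodal.
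\end{theorem}

The nodes of an integral nodal curve $C$ impose independent conditions on the sections of $\omega_C=H|_C$, so they can be smoothed independently in $B$. In particular, each component in Theorem~\ref{T:Chen} has dimension $g$. Let $\Pi$ be the finite set of generic points of all these components.

\begin{definition}
A Zariski closed subset $\Sigma\subset B$ is \emph{thin} if it contains no point of $\Pi$.
\end{definition}

The set of curves with a singularity other than a node is thin. Every thin subset is contained in a thin hypersurface. If $\Sigma$ is thin, then
\begin{equation}\label{E:thin}
\dim\big(\Sigma\cap\{\gamma\leq k\}\big)\leq k-1\qquad\text{for all }k\geq 0 .
\end{equation}

\subsection{Local circle actions}\label{sec:circles}
Set $\Lambda=R^1q_*\Z$, a constructible sheaf with stalks $H^1(C_b,\Z)$. Let $U\subset B$ be open for the classical topology and let $\xi\in\Lambda(U)$. By the exponential sequence, $z\mapsto\exp(2\pi\sqrt{-1}\,z\xi)$ is a holomorphic family of homomorphisms $\C/\Z\to\Pic^0(C_b)$, $b\in U$. Tensor product gives a holomorphic action of $\C/\Z$ on $X_U=\pi^{-1}(U)$. These actions preserve the fibers of $\pi$ and commute with each other. By linearity, any $\xi\in\Lambda(U)\otimes\R$ defines a real vector field on $X_U$.

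\begin{lemma}\label{L:fixed}
The vector field of $\xi\in\Lambda(U)\otimes\R$ has a zero on $X_b$ if and only if $\nu_b^*\xi=0$ in $H^1(\tC_b,\R)$. The set of such points $b$ is closed in $U$.
\end{lemma}

\begin{proof}
Let $L_r$, $r\in\R$, be the one-parameter subgroup of $\Pic^0(C_b)$ defined by $\xi$. If $F\otimes L_r\simeq F$ for all $r$, then pulling back to $\tC_b$ and dividing by torsion shows that $\nu_b^*L_r$ is trivial for all $r$. Since $H^1(\tC_b,\R)$ injects in $H^1(\tC_b,\cO)$, we get $\nu_b^*\xi=0$. Conversely, if $\nu_b^*\xi=0$, then the direct image of any line bundle on $\tC_b$ of Euler characteristic $0$ is a fixed point. The last claim holds because $\pi$ is proper.
\end{proof}

\subsection{Partial normalizations}\label{sec:partial}
Let $\Sigma$ be a thin hypersurface such that all curves in $B^\circ=B\setminus\Sigma$ are smooth or nodal. For $0\leq\ell\leq n$, let $V_\ell$ be the variety of curves in $B^\circ$ with an ordered choice of $\ell$ distinct nodes, and an ordering of the branches at each of them. The curve may have other nodes. The variety $V_\ell$ is finite over $B^\circ$ and smooth of pure dimension $g=n-\ell$. For $\ell\geq1$ it shares a dense open subset with $U_\ell$.

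Normalizing the chosen nodes gives a family $\cC_\ell\to V_\ell$ of integral nodal curves of arithmetic genus $g$, with sections $\mathsf p_i,\mathsf q_i$ in its smooth locus. Let
$$\pi_\ell:Z_\ell\to V_\ell$$
be its compactified Jacobian of Euler characteristic $0$. This map is flat with integral fibers \cite{AIK}. We have $Z_0=X_{B^\circ}$. Direct image along the normalization of the last node is a finite map
$$j:Z_{\ell+1}\to Z_\ell .$$
The actions of \S\ref{sec:circles} lift to each $Z_\ell$, by pulling back line bundles to $\cC_\ell$, and $j$ is equivariant.

A vector bundle of constant rank on a quasi-projective variety is trivial near any finite set of scheme points. So, after enlarging $\Sigma$, we may assume that any given finite collection of vector bundles on varieties finite over $B^\circ$ is trivial. We do this, for all $\ell$, for
\begin{itemize}[leftmargin=8mm]
\item[-] the bundle $\Omega_{V_\ell}$ and the Lie algebra bundle of $\Pic^0(\cC_\ell/V_\ell)$,
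\item[-] the normal line bundle of the unramified map $V_{\ell+1}\to V_\ell$,
\item[-] the line bundle on $V_{\ell+1}/\iota$ of functions which are odd under the involution $\iota$ exchanging $\mathsf p_{\ell+1}$ and $\mathsf q_{\ell+1}$.
\end{itemize}

\subsection{Local structure}
At a node $xy=0$, the non-free torsion-free module of rank one is $\cO/(x)\oplus\cO/(y)$. The versal deformation of the pair formed by the node and this module is the cokernel of the matrix $\left(\begin{smallmatrix}x&u\\ v&y\end{smallmatrix}\right)$ on the curve $xy=uv$. Now consider a point of $Z_\ell$, given by a sheaf which fails to be locally free at $d$ nodes. There are analytic coordinates $t_1,\dots,t_g$ on $V_\ell$, and coordinates
$$u_i,v_i\quad(i\leq d),\qquad t_m,w_m\quad (d<m\leq g)$$
on $Z_\ell$, in which $\pi_\ell$ is given by $t_i=u_iv_i$ for $i\leq d$. See \cite{FGS}, \cite{CKV}. Thus $Z_\ell$ is smooth of dimension $2g$. Locally, $Z_{\ell+1}$ is the disjoint union of two copies of each of the submanifolds $\{u_i=v_i=0\}$.

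\begin{lemma}\label{L:local}
Let $0\leq \ell<n$.
\begin{enumerate}[label=$\mathrm{(\alph*)}$,leftmargin=8mm]
\item There is an equivariant exact sequence on $Z_\ell$
$$0\to\cO^{\oplus 2g}\to\Omega_{Z_\ell}^{\oplus 2}\to\cO^{\oplus 2g}\to j_*\cO_{Z_{\ell+1}}\to 0 .$$
\item The normal bundle of $j$ is equivariantly isomorphic to $L_{\ell+1}\oplus L_{\ell+1}^{-1}$, for an equivariant line bundle $L_{\ell+1}$ on $Z_{\ell+1}$.
\item The summands may be labeled so that, for $i\leq \ell+1$, the pullback of $L_i$ to a smooth fiber of $\pi_{\ell+1}$ is $T_{\sigma_i}^*\theta\otimes\theta^{-1}$. Here $T_\sigma$ is the translation by $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\mathcal{T}$ of vertical vector fields is locally free, with basis $u_i\partial_{u_i}-v_i\partial_{v_i}$, $\partial_{w_m}$. The action of $\Pic^0(\cC_\ell/V_\ell)$ gives a map $\cO^{\oplus g}\to\mathcal{T}$. It is invertible on the locus of line bundles, whose complement has codimension $2$. So it is invertible everywhere. It is equivariant because translations commute. In coordinates we see that the complex
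$$0\to\pi_\ell^*\Omega_{V_\ell}\to\Omega_{Z_\ell}\to\mathcal{T}^\vee$$
is exact, and that the cokernel $\cQ$ of the last map is $\bigoplus_i\cO/(u_i,v_i)$.

The normal space to $\{u_i=v_i=0\}$ is the local $\Ext^1$ of the sheaf with itself at the corresponding node. Write the sheaf as the direct image of a sheaf $F$ on the normalization of this node, and let $\mathsf p,\mathsf q$ be the two preimages of the node. The local $\Ext^1$ is the sum of the $u_i$-axis and the $v_i$-axis. Up to lines depending only on the curve, these axes are
\begin{equation}\label{E:axes}
F_{\mathsf p}^\vee\otimes F_{\mathsf q}\qquad\text{and}\qquad F_{\mathsf q}^\vee\otimes F_{\mathsf p}.
\end{equation}
So an ordering of the branches orders the two axes.

It follows that $u_i\partial_{u_i}-v_i\partial_{v_i}$ defines a canonical section of $j^*\mathcal{T}$, which is odd under $\iota$. Pairing with this section identifies $\cQ$ with the odd part of $j_*\cO$. By \S\ref{sec:partial}, the odd and even parts are isomorphic. This proves (a).

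The quadratic term $u_iv_i$ of $t_i$ is a canonical non-degenerate quadratic form on the normal bundle of $j$. It takes values in the normal bundle of $V_{\ell+1}\to V_\ell$, which is trivial. The two axes are its isotropic lines. They are preserved by the connected groups $\C/\Z$, and they are dual to each other. This proves (b).

On the Jacobian of a smooth curve, the line bundles \eqref{E:axes} correspond to $\pm[\mathsf p-\mathsf q]$ under the principal polarization. Direct image preserves cohomology, so $\theta$ pulls back to the theta bundle of this Jacobian. This proves (c).
\end{proof}

\section{Localization}\label{sec:loc}

In this section $\Sigma$ is an arbitrary thin hypersurface.

\subsection{$\Lambda$-varieties}

\begin{definition}
A \emph{$\Lambda$-variety} is a projective variety $Y$ with a morphism to $X$ and, for each $U$ and $\xi\in\Lambda(U)$, a holomorphic action of $\C/\Z$ on $Y_U$ lifting the action on $X_U$. These actions must commute and be compatible with restriction to open subsets. A \emph{$\Lambda$-sheaf} is a coherent sheaf on $Y$ with holomorphic linearizations for all these actions, subject to the same two conditions. A \emph{$\Lambda$-bundle} is a locally free $\Lambda$-sheaf.
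\end{definition}

The following are again $\Lambda$-varieties: irreducible components, closures of invariant subvarieties, blow-ups of invariant ideals, and Grassmann bundles of $\Lambda$-bundles. So is the functorial resolution of singularities, because it is compatible with smooth morphisms of analytic spaces \cite{Wlo}. Kernels, cokernels and higher direct images under equivariant maps are $\Lambda$-sheaves. If $Y$ is smooth then $T_Y$ is a $\Lambda$-bundle.

For a smooth $\Lambda$-variety $Y$, let $R(Y)\subset H^*(Y)$ be the graded subalgebra generated by the Chern classes of $\Lambda$-bundles. For $\kappa,\kappa'\in H^*(Y)$ we write
$$\kappa\equiv\kappa'\qquad\text{if}\qquad \int_Y(\kappa-\kappa')\,\phi=0\ \text{ for all }\phi\in R(Y).$$
This relation is compatible with the grading and with multiplication by $R(Y)$.

\subsection{The vanishing theorem}

\begin{lemma}\label{L:cover}
There are finitely many open sets $O_v\subset B$ covering $\Sigma$, and sections $\xi_v\in\Lambda(O_v)$, with the following property. For each $b\in\Sigma$, the classes $\nu_b^*\xi_v$ with $b\in O_v$ are linearly independent in $H^1(\tC_b,\Q)$.
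\end{lemma}

\begin{proof}
Stratify $B$ so that, on each stratum, $\Lambda$ is locally constant and the curves have a simultaneous normalization. The kernels of the maps $\nu_b^*$ then form a local subsystem of $\Lambda$ on each stratum. Choose a triangulation of $B$ compatible with the strata and with $\Sigma$. After a barycentric subdivision, each $\Sigma\cap\{\gamma\leq k\}$ is a full subcomplex.

For a vertex $v\in\Sigma$, let $O_v$ be its open star in $B$. We have $\Lambda(O_v)=H^1(C_v,\Z)$. A point of an open simplex $\Delta$ lies in $O_v$ exactly when $v$ is a vertex of $\Delta$. In this case, the kernel of
$$\nu_b^*:\Lambda(O_v)\otimes\Q\to H^1(\tC_b,\Q)$$
is the same for all $b\in\Delta$. By Lemma~\ref{L:fixed} it is contained in the kernel of $\nu_v^*$. Since $\nu_v^*$ is onto $H^1(\tC_v,\Q)$, the rank of $\nu_b^*$ is at least $2\gamma(v)$.

Order the vertices of $\Sigma$ so that $\gamma$ is non-decreasing, and choose the $\xi_v$ in this order. Let $\Delta\subset\Sigma$ be a simplex with vertex $v$. This vertex and the earlier vertices of $\Delta$ span a simplex in $\Sigma\cap\{\gamma\leq\gamma(v)\}$. By \eqref{E:thin} there are at most $2\gamma(v)-2$ earlier vertices in $\Delta$. So the condition that $\nu_b^*\xi_v$ be independent of the earlier classes, for $b\in\Delta$, excludes only a proper subspace of $\Lambda(O_v)\otimes\Q$. There are finitely many simplices, so a suitable $\xi_v$ exists.
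\end{proof}

\begin{theorem}\label{T:vanishing}
Let $Y$ be a smooth $\Lambda$-variety whose image in $B$ lies in $\Sigma$. Then $\int_Y\phi=0$ for all $\phi\in R(Y)$.
\end{theorem}

\begin{proof}
Lemma~\ref{L:cover} provides a polarized $F$-structure on $Y$, in the sense of Cheeger and Gromov. We recall their vanishing argument \cite{CG}, which goes back to Bott \cite{Bott}.

Choose open sets $O'_v$ which still cover $\Sigma$ and satisfy $\overline{O'_v}\subset O_v$. For $b\in\Sigma$ set $I(b)=\{v:b\in\overline{O'_v}\}$. Choose a neighborhood $W_b$ of $b$ which lies in $O_v$ for $v\in I(b)$, and misses $O'_v$ for $v\notin I(b)$. By Lemmas~\ref{L:fixed} and~\ref{L:cover}, the compact torus $(\R/\Z)^{I(b)}$ acts on $Y_{W_b}$ with finite stabilizers.

Let $E$ be a $\Lambda$-bundle. On $Y_{W_b}$ it has an invariant connection $\nabla^b$ such that $\nabla^b_{\xi}$ is the Lie derivative $\mathcal{L}_\xi$ for each $\xi$ in the Lie algebra of this torus. Indeed, take any invariant connection $\nabla'$, and an invariant $1$-form $\vartheta$ with values in the Lie algebra such that $\vartheta(\xi)=\xi$. Then add to $\nabla'$ the composition of $\vartheta$ with $\xi\mapsto\mathcal{L}_\xi-\nabla'_\xi$.

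Glue finitely many of the $\nabla^b$ by a partition of unity pulled back from $B$. Such functions are invariant under all our actions. Over $O'_v$, only points $b$ with $v\in I(b)$ contribute. So the resulting connection $\nabla$ is invariant under $\xi_v$ and satisfies $\nabla_{\xi_v}=\mathcal{L}_{\xi_v}$ on $Y_{O'_v}$. Hence the contraction of its curvature with $\xi_v$ is zero there. The same then holds for any product of Chern forms of $\Lambda$-bundles. Since $\xi_v$ has no zero on $Y_{O'_v}$, such a product vanishes identically if it has top degree.
\end{proof}

\subsection{Coherent sheaves}

\begin{lemma}\label{L:devissage}
Let $Y$ be a smooth $\Lambda$-variety and $\cF$ a $\Lambda$-sheaf supported over $\Sigma$. Then $\ch(\cF)\equiv 0$.
\end{lemma}

\begin{proof}
We use induction on the dimension of the reduced support $W$. Filtering by the powers of the ideal of $W$, we may assume that $\cF$ is an $\cO_W$-module. Let $W_i$ be the irreducible components of $W$. Blowing up a Fitting ideal and resolving singularities, we get smooth $\Lambda$-varieties $Y_i$ and birational maps $f_i:Y_i\to W_i$ such that $E_i=f_i^*\cF/\text{torsion}$ is locally free. The kernel and cokernel of $\cF\to\bigoplus_if_{i*}E_i$, and the higher direct images of the $E_i$, have supports of smaller dimension. By induction and Grothendieck--Riemann--Roch, for $\phi\in R(Y)$ we have
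$$\int_Y\ch(\cF)\,\phi=\sum_i\int_{Y_i}\ch(E_i)\td(Y_i)\,f_i^*\big(\td(Y)^{-1}\phi\big).$$
The right hand side vanishes by Theorem~\ref{T:vanishing}.
\end{proof}

\begin{proposition}\label{P:exact}
Let $\cF_0,\dots,\cF_r$ be $\Lambda$-sheaves on a smooth $\Lambda$-variety $Y$. Assume that their restrictions over $B\setminus\Sigma$ fit in an equivariant exact sequence $0\to\cF_0\to\dots\to\cF_r\to0$. Then $\sum_i(-1)^i\ch(\cF_i)\equiv 0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:devissage} we may divide each $\cF_i$ by its largest subsheaf supported over $\Sigma$. By the same lemma, we may then twist it by the pullback of $\cO_B(m_i\Sigma)$. If the integers $m_i$ increase fast enough, the differentials extend to $Y$. The extensions are equivariant and form a complex, because no $\cF_i$ has a local section supported over $\Sigma$. The cohomology sheaves of this complex are supported over $\Sigma$, and Lemma~\ref{L:devissage} applies to them.
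\end{proof}

\section{Nodal correspondences}\label{sec:corr}

\subsection{Compactifications}
Let $\Sigma$ be as in \S\ref{sec:partial}. We construct smooth $\Lambda$-varieties and equivariant maps
$$Y_n\xrightarrow{\ j\ }\cdots\xrightarrow{\ j\ }Y_1\xrightarrow{\ j\ }Y_0=X$$
which restrict over $B^\circ$ to $Z_n\to\dots\to Z_0$. Assume that $Y_\ell$ is given. Choose a projective compactification $\overline{V}_{\ell+1}\to B$ of $V_{\ell+1}$. Then $Z_{\ell+1}$ is an invariant locally closed subvariety of $Y_\ell\times_B\overline{V}_{\ell+1}$. On it, $L_{\ell+1}$ is the quotient of two nested equivariant subbundles of the pullback of $T_{Y_\ell}$. These subbundles lift $Z_{\ell+1}$ to a bundle of two-step flags. Let $Y_{\ell+1}$ be the functorial resolution of the closure of this lift.

By construction $L_i$ extends to a $\Lambda$-bundle on $Y_i$, which we still denote by $L_i$. From now on we write
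$$x_i=c_1(L_i),\qquad y_i=-x_i^2\qquad\text{in }R(Y_\ell),\quad i\leq\ell,$$
and we omit pullbacks from the notation. We abbreviate $T_\ell=T_{Y_\ell}$.

\subsection{Action on characteristic classes}
The next proposition says that $j$ changes the power sums by one variable, and that this variable can be integrated out. Length one Hecke correspondences act on tautological classes by a calculus of the same kind, see \cite{EGL} and \cite[\S 2]{MMSV}.

\begin{proposition}\label{P:step}
Let $0\leq\ell<n$ and $k\geq1$.
\begin{enumerate}[label=$\mathrm{(\alph*)}$,leftmargin=8mm]
\item On $Y_{\ell+1}$ we have $p_k(T_\ell)\equiv p_k(T_{\ell+1})+y_{\ell+1}^k$.
\item On $Y_\ell$ we have $p_k(T_\ell)\equiv\frac12\, j_*(y_{\ell+1}^{k-1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $x=x_{\ell+1}$. By Lemma~\ref{L:local}(b) and Proposition~\ref{P:exact}, we have
$$\ch(T_\ell)-\ch(T_{\ell+1})\equiv e^x+e^{-x}$$
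on $Y_{\ell+1}$. This gives (a). It also gives
$$\frac{\td(Y_{\ell+1})}{\td(Y_\ell)}\equiv\frac{e^x+e^{-x}-2}{x^2}=\sum_{k\geq1}\frac{2\,x^{2k-2}}{(2k)!}.$$
The higher direct images of $\cO_{Y_{\ell+1}}$ are supported over $\Sigma$. So Lemma~\ref{L:local}(a), Lemma~\ref{L:devissage}, Proposition~\ref{P:exact} and Grothendieck--Riemann--Roch yield
$$2\ch(\Omega_{Y_\ell})\equiv 4g-\ch(Rj_*\cO)\equiv 4g-\sum_{k\geq1}\frac{2\,j_*(x^{2k-2})}{(2k)!}.$$
Therefore $(2k)!\ch_{2k}(T_\ell)\equiv-j_*(x^{2k-2})$, which is (b).
\end{proof}

\begin{corollary}\label{C:monomial}
For $\ell+r\leq n$, positive integers $k_1,\dots,k_r$ and $\phi\in R(Y_\ell)$, we have
$$\int_{Y_\ell}\tm_{k_1,\dots,k_r}(T_\ell)\,\phi=\frac1{2^r}\int_{Y_{\ell+r}}y_{\ell+1}^{k_1-1}\cdots y_{\ell+r}^{k_r-1}\,\phi .$$
\end{corollary}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $K=(k_2,\dots,k_r)$, and let $K_i$ be obtained from $K$ by deleting $k_i$. In the ring of symmetric functions we have
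$$\tm_{k_1,K}=p_{k_1}\tm_K-\sum_{i\geq2}\tm_{k_1+k_i,\,K_i}.$$
By Proposition~\ref{P:step}(a), on $Y_{\ell+1}$ we have $\tm_K(T_\ell)\equiv\tm_K(T_{\ell+1})+\sum_{i\geq2}y_{\ell+1}^{k_i}\tm_{K_i}(T_{\ell+1})$. So Proposition~\ref{P:step}(b) gives
\begin{align*}
\int_{Y_\ell}(p_{k_1}\tm_K)(T_\ell)\,\phi
&=\frac12\int_{Y_{\ell+1}}y_{\ell+1}^{k_1-1}\,\tm_K(T_{\ell+1})\,\phi\\
&\quad+\sum_{i\geq2}\frac12\int_{Y_{\ell+1}}y_{\ell+1}^{k_1+k_i-1}\,\tm_{K_i}(T_{\ell+1})\,\phi .
\end{align*}
By induction, the first term is the right hand side of the corollary. Again by induction, the $i$-th term of the sum and $\int_{Y_\ell}\tm_{k_1+k_i,K_i}(T_\ell)\,\phi$ are equal to the same integral over $Y_{\ell+r-1}$. So these terms cancel.
\end{proof}

In particular, for $a\in\N^\ell$ with $a_1+\dots+a_\ell=g=n-\ell$, we have
\begin{equation}\label{E:monomial}
\tm_{a_1+1,\dots,a_\ell+1}[S^{[n]}]=\frac{(-1)^g}{2^\ell}\int_{Y_\ell}x_1^{2a_1}\cdots x_\ell^{2a_\ell}.
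\end{equation}

\section{Heights}\label{sec:heights}

It remains to compute the right hand side of \eqref{E:monomial}. Over moduli spaces of stable curves, direct images of monomials in divisors on compactified Jacobians are related to the double ramification formula in \cite{BMP}. Here we need a formula which does not involve the boundary.

\subsection{Translations}
Fix $1\leq\ell<n$ and $s\in\Z^\ell$. Set $\sigma=\sum s_i\sigma_i$ and $x_s=\sum s_ix_i$. Let $V\subset V_\ell$ be the dense open subset over which $\cC_\ell$ is smooth, and set $A=\pi_\ell^{-1}(V)$. Choose $m$ such that $\Theta=\theta\otimes\pi^*\cO_B(m)$ is ample on $X$. Fix a metric of positive curvature on $\Theta$, and let $\eta$ be the pullback to $A$ of its first Chern form.

\begin{lemma}\label{L:translate}
For each integer $N\geq1$ we have
$$\int_A(T_{N\sigma}^*\eta-\eta)^{2g}=N^{2g}\int_{Y_\ell}x_s^{2g}.$$
\end{lemma}

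\begin{proof}
The sections $\mathsf p_i,\mathsf q_i$ lie in the smooth locus of $\cC_\ell$. So $T_{N\sigma}$ is an equivariant automorphism of the whole of $Z_\ell$. Let $Y$ be the functorial resolution of the closure of its graph in $Y_\ell\times_BY_\ell$, and let $f_1,f_2:Y\to Y_\ell$ be the projections. Then $Y$ is a $\Lambda$-variety via $f_1$. The left hand side is the top self-intersection of the line bundle $D=f_2^*\Theta\otimes f_1^*\Theta^{-1}$.

Set $D'=D\otimes\bigotimes_if_1^*L_i^{-Ns_i}$. By Lemma~\ref{L:local}(c) and the theorem of the square, $D'$ is trivial on each fiber of $A\to V$. The map $\pi_\ell$ is a flat map of smooth varieties with integral fibers. Hence $D'|_{Z_\ell}$ is the pullback of a line bundle on $V_\ell$. So $D'$ is trivial outside the preimage of some thin hypersurface $\Sigma'\supset\Sigma$. Thus $c_1(D')$ is a linear combination of prime divisors $E$ lying over $\Sigma'$.

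Each such $E$ is a component of the preimage of $\Sigma'$, so it is invariant. Lemma~\ref{L:devissage}, applied to $\Sigma'$ and $\cO_E$, gives $[E]\equiv0$. Therefore $c_1(D)\equiv Nx_s$. Both classes lie in $R(Y)$, because the $\cO(E)$ are $\Lambda$-bundles. So they have the same top self-intersection.
\end{proof}

\begin{proposition}\label{P:height}
We have
$$\int_{Y_\ell}x_s^{2g}=(-1)^g\,\frac{(2g)!}{g!}\int_{U_\ell}\omega_s^{\,g}.$$
\end{proposition}

\begin{proof}
Let $V'$ be a finite \'etale cover, of constant degree $e$, of a dense affine open subset of $V$. We choose it so that the curves have a theta characteristic over $V'$. This identifies $A'=A\times_VV'$ with the family of Jacobians. Shrinking $V'$, we may assume that $\Theta|_{A'}$ is symmetric and trivial along the zero section.

For $N=2^k$ set $\eta_k=N^{-2}[N]^*\eta$. The map $[N]$ has degree $N^{2g}$, and $[N]\circ T_\sigma=T_{N\sigma}\circ[N]$. So Lemma~\ref{L:translate} gives
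$$\int_{A'}(T_\sigma^*\eta_k-\eta_k)^{2g}=e\int_{Y_\ell}x_s^{2g}\qquad\text{for all }k.$$
Let $\alpha',\beta'$ be the flat real coordinates on the fibers of $A'$, and set $\eta_\infty=\sum_md\alpha'_m\wedge d\beta'_m$. By Proposition~\ref{P:app} we may replace $\eta_k$ by $\eta_\infty$ in the formula above. With $\alpha,\beta$ as in \S\ref{sec:Betti}, we have
$$T_\sigma^*\eta_\infty-\eta_\infty=\sum_m\big(d\alpha_m\wedge d\beta'_m+d\alpha'_m\wedge d\beta_m\big)+\omega_s .$$
A non-zero form of top degree must contain all the $2g$ differentials $d\alpha'_m$, $d\beta'_m$. So the last summand does not contribute to the $2g$-th power, which is
$$(2g)!\prod_m d\alpha_m\wedge d\beta'_m\wedge d\alpha'_m\wedge d\beta_m=(-1)^g(2g)!\;\frac{\omega_s^g}{g!}\wedge\frac{\eta_\infty^g}{g!}.$$
The last factor has integral $1$ on each fiber. Dividing by $e$ gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}\label{sec:proofA}
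For $\ell=n$ we have $Y_n=U_n$, and the theorem is \eqref{E:monomial}. Assume that $\ell<n$. In local holomorphic coordinates on $U_\ell$, view $\mu_s$ as a $g\times g$ matrix. By \eqref{E:Betti}, the density of $\omega_s^g/g!$ with respect to the Lebesgue measure is
\begin{equation}\label{E:density}
|P(s)|^2,\qquad P(s)=\frac{\det\mu_s}{\sqrt{\det\Imag\tau}}=\sum_{|c|=g}P_c\,s^c .
\end{equation}
Here $c\in\N^\ell$, and we used that $\mu_s$ is linear in $s$. A change of the local choices multiplies all the $P_c$ by a common factor, and the densities $P_c\overline{P}_{c'}$ are globally defined.

By Proposition~\ref{P:height}, $P(s)$ is square integrable for $s\in\Z^\ell$. Each $P_c$ is a fixed linear combination of finitely many such values, so it is square integrable as well. Thus $\int\omega_s^g$ is a polynomial in $s\in\R^\ell$, and Proposition~\ref{P:height} holds for all real $s$. Exchanging $\mathsf p_i$ and $\mathsf q_i$ is an automorphism of $U_\ell$, so this polynomial is even in each $s_i$. Expanding $x_s^{2g}$, we get
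$$\frac1{g!}\int_{U_\ell}\omega_s^{\,g}=(-1)^g\sum_{|a|=g}\;\prod_i\frac{s_i^{2a_i}}{(2a_i)!}\int_{Y_\ell}x_1^{2a_1}\cdots x_\ell^{2a_\ell}.$$
By \eqref{E:monomial}, the right hand side is $2^\ell Q_\ell(s)$.\qed

\begin{example}
The Chern numbers for small $n$ are known, see \cite{EGL}. For $n=2$ we have $c_2^2=828$ and $c_4=324$, so $Q_1=90s_1^2$. For $n=3$ we have $c_2^3=36800$, $c_2c_4=14720$ and $c_6=3200$, so
$$Q_1=\tfrac{280}{3}\,s_1^4,\qquad Q_2=2560\,(s_1^2+s_2^2).$$
Thus $\int_{U_2}\omega_{(1,0)}=10240$ for the curve $U_2$ of marked bitangent planes of a very general quartic surface.
\end{example}

\section{Positivity}\label{sec:positivity}

Theorem~\ref{thmA} shows that $Q_\ell\geq0$. To get strict inequalities, it is enough to find one very general K3 surface on which the Betti form of $\sigma_1$ is non-degenerate at some point. We look for such a point near a rational curve.

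\subsection{Cross-ratios of nodes}
For a nodal rational curve, with nodes $(\mathsf p_i,\mathsf q_i)$ on its normalization $\PP^1$, we set
$$r_i=\frac{(\mathsf p_1-\mathsf p_i)(\mathsf q_1-\mathsf q_i)}{(\mathsf p_1-\mathsf q_i)(\mathsf q_1-\mathsf p_i)},\qquad i=2,\dots,n .$$
We have $r_i\neq 1$, because the four points are distinct.

\begin{lemma}\label{L:cross}
There is a surface $(S,H)$ with $\Pic(S)=\Z H$, satisfying Theorem~\ref{T:Chen}, and a rational curve in $|H|$ with an ordering of its nodes, such that $|r_i|\neq1$ for all $i\geq2$.
\end{lemma}

\begin{proof}
We use one of the stable maps of Bryan and Leung \cite{BL}. Let $S_0$ be an elliptic K3 surface with a section $\Gamma$ and two nodal fibers $F_1,F_2$. Set $H_0=\Gamma+nF_1$. Let $C_0$ be the tree of rational curves formed by
\begin{itemize}[leftmargin=8mm]
\item[-] the curve $\Gamma$,
\item[-] the normalization $E$ of $F_1$, attached to $\Gamma$ over $\Gamma\cap F_1$,
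\item[-] a chain of $n-1$ copies of the normalization of $F_2$, whose first member is attached to $\Gamma$ over $\Gamma\cap F_2$. Consecutive members meet over the node of $F_2$, along different branches.
\end{itemize}
The obvious map $f_0:C_0\to S_0$ is unramified and has class $H_0$. Its normal bundle is $\omega_{C_0}$, which has no section, so $f_0$ is rigid. A rigid stable map of genus zero deforms over a finite cover of the deformation space of $(S_0,H_0)$, see \cite{BHT}. Restricting to a very general disc through the origin, we get a family $f_t:C_t\to S_t$. Outside a countable set of values of $t$, the surface $S_t$ has Picard rank one and satisfies Theorem~\ref{T:Chen}. After shrinking the disc, for all $t\neq0$ we have $C_t\simeq\PP^1$, and $f_t$ is the normalization of a nodal curve.

The node of $F_1$ is a transverse double point of $f_0$, so it persists in a unique way. We take it as the first node. Since $f_0$ is unramified, any limit of $(\mathsf p_i,\mathsf q_i)$ as $t\to0$ is a pair of distinct points of $C_0$ with the same image. For $i\geq2$, such a pair lies on the chain. Contract all the components of $C_0$ except $E$. Then $\mathsf p_i$ and $\mathsf q_i$ both tend to the point $E\cap\Gamma$, which differs from the limits of $\mathsf p_1$ and $\mathsf q_1$. So $r_i\to1$.

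The $r_i$ are multivalued holomorphic functions on the punctured disc. They tend to $1$ and never take this value, so they are not constant. Hence the set where one of them has modulus $1$ has measure zero. Any $t$ outside this set, and outside the countable set above, will do.
\end{proof}

\begin{proposition}\label{P:strict}
We have $Q_\ell(1,0,\dots,0)>0$.
\end{proposition}

\begin{proof}
The polynomial $Q_\ell$ does not depend on $S$. So we may use the surface and the curve of Lemma~\ref{L:cross}. The case $\ell=n$ is clear. Otherwise, mark the first $\ell$ nodes to get a point of $V_\ell$. The smoothing parameters $t_1,\dots,t_g$ of the other nodes are local coordinates there. Normalize the differentials of $\cC_\ell$ by their periods on the vanishing cycles. Then
$$\tau_{mk}=\frac{\delta_{mk}}{2\pi\sqrt{-1}}\log t_m+(\text{holomorphic in }t).$$
The section $\sigma_1$ lifts to a holomorphic vector $z(t)$, whose $m$-th component at $t=0$ is $\pm(2\pi\sqrt{-1})^{-1}\log r_{\ell+m}$. By Lemma~\ref{L:cross}, no component of $\Imag z(0)$ is zero.

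Set $t_1=\dots=t_g=\varepsilon$, with $\varepsilon>0$ small. Then
$$\beta=(\Imag\tau)^{-1}\Imag z=\frac{2\pi}{|\log\varepsilon|}\Imag z(0)+O\big(|\log\varepsilon|^{-2}\big).$$
In the basis $dt_k/t_k$, the matrix of $dz-(d\tau)\beta$ is $-(2\pi\sqrt{-1})^{-1}\operatorname{diag}(\beta)+O(\varepsilon)$. It is invertible for small $\varepsilon$. So the density \eqref{E:density} is not identically zero for $s=(1,0,\dots,0)$, and Theorem~\ref{thmA} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB} and Corollary~\ref{corC}}\label{sec:proofB}
The polynomial $Q_n$ is a positive constant. For $\ell<n$, by \S\ref{sec:proofA} we have
$$2^\ell Q_\ell(s)=\sum_{c,c'}G_{cc'}\,s^cs^{c'},\qquad G_{cc'}=\operatorname{Re}\int_{U_\ell}P_c\overline{P}_{c'} .$$
The matrix $G$ is real, symmetric and positive semi-definite. So $Q_\ell$ is a sum of squares. With Proposition~\ref{P:strict}, this proves (a).

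Since $\int_0^\infty u^{2a}e^{-u}du=(2a)!$, we have
$$M_\ell(t)=\int_{\R_{\geq0}^\ell}Q_\ell\big(u_1\sqrt{t_1},\dots,u_\ell\sqrt{t_\ell}\big)\,e^{-u_1-\dots-u_\ell}\,du .$$
The integrand is non-negative. If $t_i>0$, then it is positive at the non-zero points of the $u_i$-axis, by (a) and the symmetry of $Q_\ell$. This proves (b).

Finally, expanding the product in monomials gives
$$\int_{S^{[n]}}\prod_iF(y_i)=\sum_{\ell=1}^n\frac1{\ell!}\int Q_\ell(s)\,d\rho(s_1)\cdots d\rho(s_\ell).$$
Each term is non-negative and the last one is positive. This proves (c).

We turn to Corollary~\ref{corC}. The form $\omega_1$ on $U_1$ is unchanged when $\sigma_1$ is replaced by $-\sigma_1$. So it descends along the double cover which forgets the ordering of the branches. By Theorem~\ref{thmA} and \eqref{E:Milnor}, the integral in (a) is
$$(n-1)!\,Q_1(1)=\frac{(n-1)!}{(2n-2)!}\cdot\frac{(2n)!}{2}\cdot\frac{(2n+2)!}{n!^4\,(2n-1)}=\frac{(2n+2)!}{n!^3}.$$
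For (b), Theorem~\ref{thmA} and Proposition~\ref{P:strict} show that $\omega_{(1,0,\dots,0)}^g$ is non-zero on some component of $U_\ell$, for every very general $S$. This form is real analytic. So the Betti map of $\sigma_1$ is a local diffeomorphism on a dense open subset of that component. The points where it takes rational values are therefore dense.\qed

\section{Some conjectures}\label{sec:conj}

\subsection{Positivity of the coefficients}
By \S\ref{sec:proofB}, the number $\tm_{a_1+1,\dots,a_\ell+1}[S^{[n]}]$ is a positive multiple of $\sum_{c+c'=2a}G_{cc'}$. The diagonal term is non-negative, but our method gives no control of the others. A sum of squares which is even in each variable, such as $(s_1^2-s_2^2)^2$, can have a negative coefficient. We nevertheless expect the following, which would answer both questions of \cite{OSV} for $S^{[n]}$.

\begin{conjecture}
All the coefficients of $M_\ell$ are positive.
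\end{conjecture}

\subsection{Generalized Kummer varieties}
These varieties also deform to Lagrangian fibrations attached to linear systems of curves, now on abelian surfaces. Our proof uses Theorem~\ref{T:Chen}, so it does not apply to them as it stands. One would have to compute the contribution of any family of maximal dimension whose general member is not nodal.

\begin{conjecture}
Theorem~\ref{thmB} holds for generalized Kummer varieties.
\end{conjecture}

\appendix

\section{Convergence to the Betti form}\label{sec:app}

The result below is a case of the integration formula for adelic line bundles, see \cite{YuanZhang}. We give a direct proof by the cut-off method of Gauthier and Vigny \cite{GV}.

Let $A\to V$ be a principally polarized abelian scheme over a smooth affine variety, with $A$ of pure dimension $d$. Let $\sigma$ be a section. Let $\Theta$ be a symmetric line bundle inducing the polarization and trivial along the zero section. Fix a metric on $\Theta$ with semi-positive first Chern form $\eta$. We assume that $\Theta$ and its metric extend smoothly to some projective compactification of $A$. Set $\eta_k=4^{-k}[2^k]^*\eta$, and let $\eta_\infty=\sum_m d\alpha'_m\wedge d\beta'_m$ in flat coordinates.

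\begin{proposition}\label{P:app}
For $0\leq i\leq d$ we have
$$\lim_{k\to\infty}\int_A(T_\sigma^*\eta_k)^i\wedge\eta_k^{d-i}=\int_A(T_\sigma^*\eta_\infty)^i\wedge\eta_\infty^{d-i}<\infty .$$
\end{proposition}

\begin{proof}
Choose a closed embedding $V\subset\C^r$. Set $\lambda=\log(2+\|z\|^2)$ and $h=dd^c\lambda\geq0$, and pull them back to $A$. We write $C$ for constants independent of the indices $k$ and of the parameter $R$ below.

We have $[2]^*\Theta\simeq\Theta^{4}$. Comparing the metrics gives $\eta_1-\eta_0=dd^cf$ for a smooth function $f$. On a suitable compactification, this isomorphism is a meromorphic section whose zeros and poles lie over the hyperplane at infinity. Hence $|f|\leq C\lambda$. Let $\zeta_k$ denote either $\eta_k$ or $T_\sigma^*\eta_k$. Since $[2]$ and $T_\sigma$ preserve the fibers, we get
$$\zeta_{k+1}-\zeta_k=4^{-k}dd^cf_k,\qquad|f_k|\leq C\lambda .$$

Let $\chi$ be a smooth non-increasing function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\psi$ be a smooth convex function on $[0,\infty)$ with $\psi'\geq1$, with $\psi''\geq1$ on $[1,2]$, and affine of slope $c$ on $[3,\infty)$. For $R\geq1$ set
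$$\chi_R=\chi(\lambda/R),\qquad h_R=dd^c\big(R\,\psi(\lambda/R)\big)\geq 0.$$
Then $\chi_R$ has compact support in $A$ and $\pm dd^c\chi_R\leq CR^{-1}h_R$. Moreover $h_R-ch$ is the $dd^c$ of a compactly supported function. Let $\Omega$ be a product of $d-1$ closed semi-positive $(1,1)$-forms. We have $|f_k|\leq CR$ on the support of $\chi_R$, so integration by parts gives
\begin{equation}\label{E:CLN}
\Big|\int_A\chi_R\,(\zeta_{k+1}-\zeta_k)\wedge\Omega\Big|\leq C4^{-k}\int_Ah_R\wedge\Omega\leq C4^{-k}\int_Ah\wedge\Omega .
\end{equation}

We claim that the integrals $\int_Ah^m\wedge\zeta_{k_1}\wedge\dots\wedge\zeta_{k_{d-m}}$ are bounded independently of the indices, for any choice of the type of each factor. They are finite when all indices are zero, because the forms then extend smoothly to a compactification. This covers the case $m=d$. If the claim holds for $m+1$, then we raise the indices one at a time, sum the estimates \eqref{E:CLN} and let $R\to\infty$. This gives the claim for $m$.

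Let $I_k(R)$ be the integral of $\chi_R\,(T_\sigma^*\eta_k)^i\wedge\eta_k^{d-i}$. By \eqref{E:CLN} and the claim, we have $|I_{k'}(R)-I_k(R)|\leq C4^{-k}$ for $k'\geq k$. The form $\eta_\infty$ is the first Chern form of the classical theta metric on $\Theta$, normalized along the zero section. So $\eta=\eta_\infty+dd^c\varphi$ with $\varphi$ smooth, and
$$\eta_k=\eta_\infty+dd^c\big(4^{-k}\varphi\circ[2^k]\big).$$
These potentials tend to zero uniformly over compact subsets of $V$. Wedge products of closed positive currents are continuous under locally uniform convergence of potentials \cite{BT}. Hence $I_{k'}(R)\to I_\infty(R)$ for fixed $R$. So $|I_\infty(R)-I_k(R)|\leq C4^{-k}$, and we let $R\to\infty$.
\end{proof}

\end{document}
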